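\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,dsfont,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\1}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
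\newcommand{\sC}{\mathsf{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Rng}{\mathscr{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}[1]{\operatorname{Tr}\!\left[#1\right]}
\newcommand{\ketbra}[2]{\ket{#1}\!\bra{#2}}

\title{From partial comparisons to measurement simulation:\\ exact thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether one measurement simulates another, by quantum pre-processing and classical post-processing, can be tested by comparing the statistical ranges of their $k$-outcome post-processings in the presence of an ancilla. Torii, Kuang and Buscemi proved that the test is complete when all outcomes are retained and the ancilla is as large as the target system, and asked how many outcomes a given target requires. Here we determine the exact requirement on both resources for every finite target. The test is complete if and only if $k$ is at least the number of pairwise non-proportional nonzero effects and the ancilla is at least as large as the largest irreducible block of the target that is not redundant. In particular, random exclusion profiles decide simulation only for targets equivalent to binary ones. The bound on $k$ follows from a general property of the simulation preorder: no measurement is the least upper bound of finitely many strictly weaker ones. For irreducible targets, both thresholds persist when shared randomness is allowed.
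\end{abstract}

\section{Introduction}

A measurement with many outcomes can be probed through coarser questions. One may ask whether a given device reproduces each of its binary coarse-grainings, then each of its ternary ones, and so on. Every such question is easier than reproducing the whole measurement, because the device may be operated differently each time. It is then natural to ask at which point the partial answers force the full one.

Torii, Kuang and Buscemi~\cite{TKB26} organized these questions into a hierarchy. Write $\Q\preceq\PP$ if the target POVM $\Q=\{Q_y\}_{y\in\cY}$ is obtained from the source POVM $\PP$ by one quantum pre-processing and one classical post-processing. Write $\Q\preceq^{(k,r)}\PP$ if the range of each $k$-outcome post-processing of $\Q$ is contained in that of some $k$-outcome post-processing of $\PP$, both being accompanied by an informationally complete measurement on an ancilla of dimension $r$. The level $(2,1)$ is the comparison of random exclusion profiles. The main theorem of Ref.~\cite{TKB26} states that the level $(|\cY|,\dim\hi_\Q)$ is equivalent to simulation. That work leaves open how many outcomes are needed for a given nonbinary target, and when two are enough.

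We answer these questions for every target, and settle the analogous question for the ancilla. Let $n(\Q)$ be the number of nonzero effects of $\Q$, counted up to proportionality. Let $d(\Q)$ be the largest dimension of an irreducible block of $\Q$, once the blocks that can be recovered from the others have been deleted. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
 \Bigl[\,\Q\preceq^{(k,r)}\PP\ \Longleftrightarrow\ \Q\preceq\PP\quad\text{for every }\PP\,\Bigr]
 \qquad\text{if and only if}\qquad
 k\geq n(\Q)\ \text{ and }\ r\geq d(\Q).
\end{equation}
Thus the known criterion can be lowered to the level $(n(\Q),d(\Q))$, and there is no target for which it can be lowered further.

The main difficulty is the necessity of $k\geq n(\Q)$. A single source must simulate all post-processings of $\Q$ with fewer outcomes, without simulating $\Q$. A direct sum of these post-processings does not work in general, since the choice of a summand can itself carry information. We instead build a source that operates in several modes, each differing slightly from $\Q$, and add rare outcomes that penalize any pre-processing that uses more than one mode. The construction proves more: any finite family of measurements strictly weaker than $\Q$ has a common simulator that does not simulate $\Q$ (Theorem~\ref{thm:nojoin}).

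The range criteria used here go back to the theory of clean POVMs~\cite{BDKPW05}, and comparison with a bounded number of decisions to Blackwell~\cite{Bla53}. For commuting effects, $\preceq$ is the ultraweak majorization of communication matrices~\cite{HK19,HKL20}, whose version with shared randomness is Shannon's ordering of channels~\cite{Sha58}. The post-processing order alone is known not to be a lattice~\cite{BR14}. We find that, once pre-processing is allowed, \emph{no} two incomparable measurements have a least upper bound, in analogy with Kadison's antilattice theorem for self-adjoint operators~\cite{Kad51}. Ancillas of bounded dimension appear in the comparison of channels in Ref.~\cite{Chu26}. The closest result on the ancilla is Theorem~4.1 of Dannem\"uller and Netzer~\cite{DN26}, which builds on Ref.~\cite{Xha12}: all $r$-positive maps into a finite-dimensional operator system are completely positive if and only if the irreducible representations of its $C^*$-envelope have dimension at most $r$. This accounts for the sufficiency of $r\geq d(\Q)$. For necessity we need in addition a source that is a POVM on a finite-dimensional space and that fails for every post-processing, and we give one explicitly.

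Section~\ref{sec:prelim} introduces the comparisons. Section~\ref{sec:reduced} defines $n(\Q)$ and $d(\Q)$ and proves a rigidity property. Section~\ref{sec:merging} shows that nontrivial least upper bounds do not exist. Section~\ref{sec:thresholds} proves \eqref{eq:intro} and treats shared randomness. Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are finite-dimensional and POVMs have finitely many outcomes. An algebra is a unital $*$-subalgebra of the operators $\cL(\hi)$ on some space $\hi$. We work in the Heisenberg picture, where a pre-processing is a unital completely positive (UCP) map. Every algebra is the range of a UCP conditional expectation, so a pre-processing between two POVMs may be regarded as a map between any algebras that contain their effects.

A \emph{processing} is a pair $\theta=(\nu,\Phi)$ of a stochastic matrix and a UCP map. It acts linearly on families of operators by
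\begin{equation}
 (\theta\PP)_y=\bigl(\nu\circ\Phi(\PP)\bigr)_y:=\sum_x\nu(y|x)\,\Phi(P_x).
\end{equation}
Processings compose componentwise, and we call one \emph{invertible} if its inverse is again a processing. We write $\Q\preceq\PP$ if $\Q=\theta\PP$ for some $\theta$, $\Q\simeq\PP$ if also $\PP\preceq\Q$, and $\Q\prec\PP$ if $\Q\preceq\PP$ but $\PP\not\preceq\Q$. The range $\Rng(\PP)$ is the set of outcome distributions of $\PP$ over all input states.

\begin{definition}[Comparison with $k$ outcomes and an $r$-dimensional ancilla]\label{def:kr}
Let $k,r\geq1$ and let $\M$ be a POVM whose effects span $\cL(\mathbb C^r)$. We write $\Q\preceq^{(k,r)}\PP$ if each $k$-outcome post-processing $\R$ of $\Q$ satisfies
\begin{equation}\label{eq:inclusion}
 \Rng(\R\otimes\M)\subseteq\Rng(\sS\otimes\M)
\end{equation}
for some $k$-outcome post-processing $\sS$ of $\PP$. Null effects are allowed.
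\end{definition}

The choices $r=1$ and $r=\dim\hi_\Q$ give, respectively, the positive and the completely positive hierarchy of Ref.~\cite{TKB26}. The next lemma adapts the argument of Lemma~5.6 there to an ancilla of any dimension.

\begin{lemma}[Range inclusion and compressions]\label{lem:compress}
The inclusion \eqref{eq:inclusion} holds if and only if, for every isometry $V:\mathbb C^s\to\hi_\R$ with $s\leq r$, the POVM $V^\dagger\R V$ is a pre-processing of $\sS$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:inclusion} and apply it to the state $s^{-1/2}\sum_{j=1}^sV\ket j\otimes\ket j$. Since $\M$ spans $\cL(\mathbb C^r)$, there is a state $\sigma$ on $\hi_\sS\otimes\mathbb C^r$ with
\[
 \operatorname{Tr}_{\hi_\sS}[(S_a\otimes\1)\sigma]=\tfrac1s(V^\dagger R_aV)^{\mathsf T}
 \qquad\text{for all }a.
\]
Summing over $a$ shows that the ancillary marginal of $\sigma$ is maximally mixed on $\mathbb C^s\subseteq\mathbb C^r$. Hence $X\mapsto s\operatorname{Tr}_{\hi_\sS}[(X\otimes\1)\sigma]^{\mathsf T}$ is a UCP map into $\cL(\mathbb C^s)$, and it sends $\sS$ to $V^\dagger\R V$.

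For the converse, by convexity it suffices to reproduce the statistics of a pure state of $\hi_\R\otimes\mathbb C^r$. Its Schmidt rank is at most $r$, so it equals $(V\otimes\1)\tau(V\otimes\1)^\dagger$ for some such $V$ and some state $\tau$. If $\Phi(\sS)=V^\dagger\R V$, then $(\Phi^\dagger\otimes\id)(\tau)$ gives the same statistics.
\end{proof}

In particular, \eqref{eq:inclusion} does not depend on $\M$, and it holds whenever $\R$ is a pre-processing of $\sS$. Consequently, $\Q\preceq^{(k,r)}\PP$ holds for every $r$ if $\PP$ simulates each $k$-outcome post-processing of $\Q$. Moreover, $\Q'\preceq\Q\preceq^{(k,r)}\PP$ implies $\Q'\preceq^{(k,r)}\PP$, so the target can always be replaced by an equivalent one.

We use the following standard facts about a UCP map $\Phi$~\cite{Pau02}. For self-adjoint $B$, Kadison's inequality states that $\Phi(B)^2\leq\Phi(B^2)$, and equality implies $\Phi(BX)=\Phi(B)\Phi(X)$ for all $X$. If $\Phi$ has a UCP inverse, it is a $*$-isomorphism. Finally, the \emph{support} of $\Phi$ is the support projection $p$ of the functional $\operatorname{Tr}\circ\,\Phi$. It satisfies $\Phi(X)=\Phi(pXp)$, and a positive $X$ is annihilated by $\Phi$ exactly when $pXp=0$.

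\section{Reduced measurements: two simulation invariants}\label{sec:reduced}

A POVM can be redundant at its output, through proportional effects, and at its input, through blocks that the other blocks can reproduce. We remove both redundancies and show that what remains can simulate itself only through a symmetry.

\subsection{The core of a measurement}

\begin{definition}[Reduced POVM]\label{def:reduced}
A POVM is reduced if its effects are nonzero and pairwise non-proportional, and it is not a pre-processing of its restriction to a proper subspace that is invariant under all the effects.
\end{definition}

Given $\Q$, delete the null effects and add up the mutually proportional ones. This gives a POVM $\bar\Q\simeq\Q$. Among the restrictions of $\bar\Q$ to invariant subspaces from which $\bar\Q$ can be recovered by pre-processing, choose one of least dimension and call it $\Q^\circ$. The effects of $\bar\Q$ and $\Q^\circ$ are linear images of each other, so $\Q^\circ$ is reduced, and $\Q^\circ\simeq\Q$. Borrowing a term from graph theory, we call $\Q^\circ$ a \emph{core} of $\Q$.

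A reduced POVM cannot contain two unitarily equivalent irreducible blocks, since one of them could be dropped. Its effects therefore generate an algebra of the form
\begin{equation}\label{eq:blocks}
 \cA=\bigoplus_j\cL(\hi_j)\qquad\text{on}\qquad\hi=\bigoplus_j\hi_j.
\end{equation}

\begin{definition}[Outcome number and block dimension]\label{def:invariants}
We denote by $n(\Q)$ the number of outcomes of a core of $\Q$, and by $d(\Q)$ the largest $\dim\hi_j$ in its decomposition \eqref{eq:blocks}.
\end{definition}

Theorem~\ref{thm:main} will show, in particular, that these numbers depend only on the equivalence class of $\Q$. In operator-algebraic language, $\cA$ is the $C^*$-envelope of the span of the effects~\cite{Arv10}, although we shall not need this.

\subsection{Rigidity}

For post-processing alone, the rigidity we need is the minimal sufficiency of pairwise non-proportional effects~\cite{MdM90,Kur15}. For pre-processing alone, it is the finite-dimensional form of Arveson's boundary theorem~\cite{Arv10}; see also Ref.~\cite{PS19}. We require the two together, and include proofs. The first lemma is a standard argument on fixed points~\cite{Lin99,Far11}.

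\begin{lemma}[Idempotent maps]\label{lem:idempotent}
Let $E$ be a UCP map on an algebra, with $E^2=E$ and support $p$. Then $p$ commutes with the range of $E$. If $p=\1$, the range is an algebra.
\end{lemma}

\begin{proof}
Let $B=B^\dagger=E(B)$. Kadison's inequality gives $B^2=E(pBp)^2\leq E(pBpBp)$. Applying $E$ yields $E(pB^2p)\leq E(pBpBp)$, that is, $E(pB(\1-p)Bp)\leq0$. Hence $(\1-p)Bp=0$, and $B$ commutes with $p$. If $p=\1$, the positive operator $E(B^2)-B^2$ vanishes because $E$ annihilates it. Then $E(BX)=BE(X)$ for all $X$, so the range is closed under products.
\end{proof}

\begin{proposition}[Rigidity of reduced POVMs]\label{prop:rigid}
Let $\Q$ be reduced, with algebra $\cA$, and let $\theta=(\nu,\Phi)$, with $\Phi:\cA\to\cA$, satisfy $\theta\Q=\Q$. Then $\theta$ is invertible; in particular, $\nu$ is a permutation matrix. If $\nu$ is the identity, so is $\Phi$.
\end{proposition}

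\begin{proof}
Suppose first that $\nu\circ\Q=\Q$. Put $t_y=\Tr{Q_y}$ and $\sigma_y=Q_y/t_y$. The weights $w_{yy'}=\nu(y|y')t_{y'}$ have both marginals equal to $t$, and $\sum_{y'}w_{yy'}\sigma_{y'}=t_y\sigma_y$. Therefore, in the Hilbert--Schmidt norm,
\[
 \sum_{y,y'}w_{yy'}\|\sigma_y-\sigma_{y'}\|^2=2\sum_yt_y\|\sigma_y\|^2-2\sum_yt_y\|\sigma_y\|^2=0.
\]
The $\sigma_y$ are distinct, so $\nu$ is the identity.

Suppose next that $\Phi(\Q)=\Q$. The Ces\`aro limit $E$ of the powers of $\Phi$ is an idempotent UCP map with $E(\Q)=\Q$ and $\Phi E=E$. Its support $p$ commutes with the effects by Lemma~\ref{lem:idempotent}, and $Q_y=E(pQ_yp)$. Since $\Q$ is reduced, $p=\1$. The range of $E$ is then an algebra containing the effects. Thus $E=\id$, and so $\Phi=\id$.

In general, the closure of $\{\theta^m:m\geq1\}$ is a compact semigroup, and hence contains an idempotent $\theta_0=(\nu_0,\Phi_0)=\lim_j\theta^{m_j}$. From $\theta_0\Q=\Q$ and idempotence we obtain $\nu_0\circ\Q=\Q$ and $\Phi_0(\Q)=\Q$. By the two cases above, $\theta_0$ is the identity. Any limit point of $\theta^{m_j-1}$ is then an inverse of $\theta$. Finally, a stochastic matrix with a stochastic inverse is a permutation matrix.
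\end{proof}

We also need the familiar fact that an instrument that causes no disturbance can learn only the label of the block.

\begin{lemma}[Nondisturbing instruments]\label{lem:nondisturb}
Let $\Phi_i$ be positive maps on the algebra \eqref{eq:blocks} with $\sum_i\Phi_i=\id$. Then $\Phi_i(X)=z_iX$, where the $z_i$ are positive, are scalar on each block, and sum to $\1$.
\end{lemma}

\begin{proof}
For a rank-one projection $\pi\in\cA$ we have $0\leq\Phi_i(\pi)\leq\pi$, so $\Phi_i(\pi)$ is a multiple of $\pi$. Let $\1_j$ be the projection onto $\hi_j$. Expanding $\1_j$ in an arbitrary orthonormal basis shows that every vector of $\hi_j$ is an eigenvector of $\Phi_i(\1_j)$. The multiple is therefore constant on each block, and rank-one projections span $\cA$.
\end{proof}

\section{Merging of outcomes: the absence of least upper bounds}\label{sec:merging}

Throughout this section, $\Q=\{Q_y\}_{y\in\cY}$ is reduced, has at least two outcomes, and generates the algebra $\cA$ in \eqref{eq:blocks}. We first describe the measurements strictly below $\Q$. We then construct a linear score that no processing close to the identity can raise, and use it to combine those measurements without recovering $\Q$.

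\subsection{Strictly weaker measurements}

For $e\subseteq\cY$ and $0<t<1$, put $Q_e:=\sum_{y\in e}Q_y$ and define a POVM $\Q^{e,t}$ on $\cY\sqcup\{*\}$ by
\begin{equation}\label{eq:merge}
 Q^{e,t}_y:=\bigl(1-t\,[y\in e]\bigr)Q_y,\qquad Q^{e,t}_*:=tQ_e.
\end{equation}
Here $[y\in e]$ is one if $y\in e$ and zero otherwise. If $e$ is a pair, the two outcomes in $e$ are merged with probability $t$. If $e=\emptyset$, nothing changes.

\begin{lemma}[Partial merging]\label{lem:merge}
The following statements hold:
\begin{enumerate}
 \item $\Q^{e,t}\prec\Q$ for every pair $e$ and every $0<t<1$.
 \item Let $n=|\cY|$ and $0<t\leq1/n$. Every post-processing of $\Q$ with fewer than $n$ outcomes is a post-processing of $\Q^{e,t}$ for some pair $e$.
 \item If $\R\prec\Q$, there are $e\subseteq\cY$ and a UCP map $\Theta$ on $\cA$, with values in some algebra, such that $\R\preceq\Theta(\Q^{e,t})$ for all small $t>0$. Either $e$ is a pair, or $e=\emptyset$ and $\Theta$ has no UCP left inverse.
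\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Q\preceq\Q^{e,t}$. Composing this simulation with \eqref{eq:merge} gives a processing that fixes $\Q$ and whose stochastic matrix has two columns with overlapping supports. This contradicts Proposition~\ref{prop:rigid} and proves (i).

For the other statements, observe that $\nu\circ\Q$ is a post-processing of $\Q^{e,t}$ whenever some row $a$ of $\nu$ satisfies $\nu(a|y)\geq t$ for both $y\in e$. Indeed, one sends $*$ to $a$, sends $y\in e$ to $a'$ with probability $(\nu(a'|y)-t\delta_{aa'})/(1-t)$, and applies $\nu$ to the remaining outcomes.

If $\nu$ has fewer than $n$ rows, each of its $n$ columns has an entry larger than $1/n$, and two of these entries lie in the same row. This proves (ii).

For (iii), write $\R=\nu\circ\Phi(\Q)$. If a row of $\nu$ has two positive entries, the observation applies, and we take $\Theta=\id$. Otherwise, each outcome of $\R$ originates from at most one $y$, so $\Phi(\Q)$ is a post-processing of $\R$. A UCP left inverse of $\Phi$ would then give $\Q\preceq\R$. In this case we take $e=\emptyset$ and $\Theta=\Phi$.
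\end{proof}

\subsection{A locally optimal score}

Given self-adjoint operators $G_y$, we regard $\Tr{G_yX}$ as the score obtained by reporting $y$ after an outcome with effect $X$. The best available score is
\begin{equation}\label{eq:value}
 v(X):=\max_{y\in\cY}\Tr{G_yX}.
\end{equation}
The function $v$ is positively homogeneous and subadditive. If $X$ and $X'$ have unique maximizers and these differ, then $v(X+X')<v(X)+v(X')$.

\begin{proposition}[Existence of a locally optimal score]\label{prop:score}
There are self-adjoint $G_y\in\cA$, and a finite family of positive rank-one operators $a_u\in\cA$ with labels $y_u\in\cY$, such that:
\begin{enumerate}
 \item $\sum_y\Tr{G_y\Phi(Q_y)}\leq\sum_y\Tr{G_yQ_y}$ for every UCP map $\Phi:\cA\to\cA$.
 \item For $X=Q_y$, the unique maximizer in \eqref{eq:value} is $y$.
 \item For $X=a_u$, the unique maximizer in \eqref{eq:value} is $y_u$, and $a_u\leq Q_{y_u}$.
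 \item Every block of $\cA$ contains some $a_u$, and the labels $y_u$ are not all equal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathscr G$ be the closed convex cone of pairs $(L,\mathcal D)$, where $L$ lies in the closed cone generated by the matrices $\nu-\id$, with $\nu$ stochastic on $\cY$, and $\mathcal D$ lies in the closed cone generated by the maps $\Phi-\id$, with $\Phi$ UCP on $\cA$. For $s\geq0$, the pair $(e^{sL},e^{s\mathcal D})$ is a processing, since each component is a limit of Poisson averages of powers. Define
\[
 T(L,\mathcal D):=L\circ\Q+\mathcal D(\Q),
\]
which is a family of self-adjoint elements of $\cA$ indexed by $\cY$.

Suppose that $T(L,\mathcal D)=0$ with $(L,\mathcal D)\in\mathscr G$. The actions of $L$ and $\mathcal D$ commute, so $(e^{sL},e^{s\mathcal D})$ fixes $\Q$ for all $s\geq0$. By Proposition~\ref{prop:rigid}, $e^{sL}$ is a permutation matrix, and by continuity it is the identity. The same proposition then gives $e^{s\mathcal D}=\id$. Thus $\ker T$ meets $\mathscr G$ only at zero. It follows that the convex cone $\mathscr C:=T(\mathscr G)$ is closed.

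For $y\neq y'$ and a nonzero $a\geq0$, let $D(a;y,y')$ be the family with $-a$ in position $y$, $a$ in position $y'$, and zero elsewhere. We claim that
\begin{equation}\label{eq:lineality}
 D(a;y,y')\notin\mathscr C\cap(-\mathscr C).
\end{equation}
Otherwise $D(a;y,y')=T(L,\mathcal D)=-T(L',\mathcal D')$ for two elements of $\mathscr G$, and the preceding paragraph gives $L'=-L$ and $\mathcal D'=-\mathcal D$. Both $L$ and $L'$ have nonnegative off-diagonal entries and zero column sums, so $L=0$. Moreover, $(e^{s\mathcal D})_{s\in\mathbb R}$ is a group of UCP maps, and hence of $*$-automorphisms. It preserves the trace, because the trace of the image of a projection is an integer that depends continuously on $s$. Therefore $\Tr a=\Tr{\mathcal D(Q_{y'})}=0$, a contradiction.

Use the spectral theorem in each block to write $Q_y=\sum_{u\in U_y}b_u$, with $b_u\in\cA$ positive of rank one and the index sets $U_y$ disjoint. Consider the polar cone $\mathscr C^\circ$ for the pairing $\sum_y\Tr{G_yX_y}$. By \eqref{eq:lineality} and the bipolar theorem, $\mathscr C^\circ$ is not contained in the hyperplane orthogonal to any $D(a;y,y')$. A convex set is not covered by finitely many hyperplanes unless one of them contains it. We may therefore choose $G\in\mathscr C^\circ$ such that
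\begin{equation}\label{eq:noties}
 \Tr{G_ya}\neq\Tr{G_{y'}a}\qquad\text{for all }y\neq y',
\end{equation}
whenever $a$ is an effect of $\Q$ or one of the $b_u$. Since $\Phi(\Q)-\Q\in\mathscr C$, statement (i) holds. The family $D(Q_y;y,y')$ also belongs to $\mathscr C$, as it arises from relabeling $y$ as $y'$. Together with \eqref{eq:noties}, this gives (ii).

Now replace $G_y$ by $G_y-c\,\Pi_y$, where $\Pi_y$ projects onto $\ker Q_y$ and $c>0$. This leaves $\Tr{G_yQ_y}$ unchanged and cannot raise any score of a positive operator, so (i) and (ii) persist. For large $c$, the maximum defining $v(b_u)$ is attained among those $y$ for which $\Pi_yb_u=0$. There is at least one such $y$, and the corresponding scores are unchanged, hence distinct. The maximizer $y_u$ is thus unique, and a small positive multiple $a_u$ of $b_u$ satisfies $a_u\leq Q_{y_u}$. This proves (iii).

Every block contains some $a_u$ because $\sum_ub_u=\1$. If all labels were equal to $y'$, summing over $u\in U_y$ for some $y\neq y'$ would give $\Tr{G_{y'}Q_y}\geq\Tr{G_yQ_y}$, contrary to (ii).
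\end{proof}

\subsection{Common simulators}

Consider a device with one mode for each weaker measurement. In every mode, a small part $a_u$ of the effect $Q_{y_u}$ can be diverted to an extra outcome without any loss, provided that the mode is known. We let two different modes share each extra outcome, and arrange that they disagree about its meaning. A pre-processing that uses several modes then loses score, and one that uses a single mode is left with a weaker measurement.

\begin{theorem}[No nontrivial least upper bounds]\label{thm:nojoin}
Let $\Q$ be any POVM and let $\R^1,\ldots,\R^N\prec\Q$. Then there is a POVM $\PP$ such that
\[
 \R^i\preceq\PP\quad\text{for }i=1,\ldots,N,\qquad\text{but}\qquad\Q\not\preceq\PP.
\]
In particular, a nonempty finite family of POVMs has a least upper bound only if one of its members simulates all the others.
\end{theorem}

\begin{proof}
We may replace $\Q$ by a core. It has at least two outcomes, since nothing lies strictly below the one-outcome POVM. Take $e_i$ and $\Theta_i:\cA\to\cA_i$ from Lemma~\ref{lem:merge}(iii), and take $G_y$, $a_u$, $y_u$ from Proposition~\ref{prop:score}.

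\emph{The source.} Let $\Omega$ be the set of unordered pairs $\omega=\{(i,u),(j,u')\}$ with $i\neq j$ and $y_u\neq y_{u'}$. For $0<\delta\leq1$ and $0<\varepsilon<1/(1+|\Omega|)$, define operators indexed by $\cY\sqcup\{*\}\sqcup\Omega$ as follows:
\begin{equation}\label{eq:modes}
\begin{aligned}
 T^i_*&:=\varepsilon\delta\,Q_{e_i},\qquad\qquad
 T^i_\omega:=\varepsilon\sum_{u:\,(i,u)\in\omega}a_u,\\
 T^i_y&:=Q_y-\varepsilon\delta\,[y\in e_i]\,Q_y-\varepsilon\sum_{\omega\in\Omega}\ \sum_{u:\,(i,u)\in\omega,\ y_u=y}a_u.
\end{aligned}
\end{equation}
The sum defining $T^i_\omega$ has at most one term. Since $a_u\leq Q_{y_u}$, these operators form a POVM $\mathsf T^i$. Relabeling each $\omega\ni(i,u)$ as $y_u$ turns $\mathsf T^i$ into $\Q^{e_i,\varepsilon\delta}$. Hence
\begin{equation}\label{eq:source}
 \PP:=\bigoplus_{i=1}^N\Theta_i(\mathsf T^i),
\end{equation}
whose summands share the same outcome set, simulates every $\R^i$ once $\varepsilon$ is small. It remains to choose $\delta$ and $\varepsilon$ so that $\Q\not\preceq\PP$.

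\emph{Choice of $\delta$.} A UCP map $\Psi:\bigoplus_i\cA_i\to\cA$ has completely positive components $\Psi_i:\cA_i\to\cA$. Put $\Phi_i:=\Psi_i\Theta_i$ and $\Phi:=\sum_i\Phi_i$, so that $\Phi$ is UCP. Define the continuous functions
\begin{align*}
 F_*(\Psi)&:=v\Bigl(\sum_i\Phi_i(Q_{e_i})\Bigr)-\sum_i\sum_{y\in e_i}\Tr{G_y\Phi_i(Q_y)},\\
 F_\Omega(\Psi)&:=\sum_{\omega\in\Omega}\Bigl\{v\Bigl(\sum_{(i,u)\in\omega}\Phi_i(a_u)\Bigr)-\sum_{(i,u)\in\omega}\Tr{G_{y_u}\Phi_i(a_u)}\Bigr\},
\end{align*}
which depend on neither $\delta$ nor $\varepsilon$. Let $\mathscr Z$ be the compact set of those $\Psi$ for which $\Phi=\id$. We claim that, for some $0<\delta\leq1$,
\begin{equation}\label{eq:negative}
 \delta F_*(\Psi)+F_\Omega(\Psi)<0\qquad\text{for all }\Psi\in\mathscr Z.
\end{equation}

Let $\Psi\in\mathscr Z$. By Lemma~\ref{lem:nondisturb}, $\Phi_i(a_u)=z_i(u)a_u$, where $(z_i(u))_i$ is a probability distribution determined by the block of $a_u$. The term of $F_\Omega$ indexed by $\{(i,u),(j,u')\}$ is
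\[
 v\bigl(z_i(u)a_u+z_j(u')a_{u'}\bigr)-z_i(u)v(a_u)-z_j(u')v(a_{u'}).
\]
It is nonpositive, and it is negative if $z_i(u)z_j(u')>0$, because $a_u$ and $a_{u'}$ have different unique maximizers. Thus $F_\Omega\leq0$ on $\mathscr Z$.

Suppose that $F_\Omega(\Psi)=0$. Whenever $y_u\neq y_{u'}$, the distributions $(z_i(u))_i$ and $(z_i(u'))_i$ must then be concentrated on one and the same index. By Proposition~\ref{prop:score}(iv), this index $i$ is the same for all $u$, and hence for all blocks. Therefore $\Phi_i=\id$ and $\Phi_j=0$ for $j\neq i$. In particular, $\Psi_i$ is a UCP left inverse of $\Theta_i$, so $e_i$ is a pair $\{y,y'\}$. By Proposition~\ref{prop:score}(ii),
\[
 F_*(\Psi)=v(Q_y+Q_{y'})-v(Q_y)-v(Q_{y'})<0.
\]
It follows that $F_\Omega$ is negative, and bounded away from zero, on the compact set $\mathscr Z\cap\{F_*\geq0\}$. A small $\delta$ gives \eqref{eq:negative} on that set, and on the rest of $\mathscr Z$ the inequality holds for every $\delta>0$. We fix such a $\delta$.

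\emph{Choice of $\varepsilon$.} Suppose that $\Q=\nu\circ\Psi(\PP)$ along a sequence $\varepsilon\to0$, with $\nu$ and $\Psi$ depending on $\varepsilon$. After passing to a subsequence, they converge to $\nu^0$ and $\Psi^0$. The effects indexed by $*$ and $\Omega$ tend to zero, so the processing $(\nu^0|_\cY,\Phi^0)$ fixes $\Q$. By Proposition~\ref{prop:rigid} it has an inverse, which also fixes $\Q$. Composing every simulation in the sequence with this inverse, we may assume that $\Phi^0=\id$, that is, $\Psi^0\in\mathscr Z$.

Then $\Psi(P_y)\to Q_y$ for $y\in\cY$. By Proposition~\ref{prop:score}(ii), $v(\Psi(P_y))=\Tr{G_y\Psi(P_y)}$ for all sufficiently small $\varepsilon$ in the sequence. Using \eqref{eq:modes} and the homogeneity of $v$, we obtain
\begin{align*}
 \sum_y\Tr{G_yQ_y}
 &=\sum_{x,y}\nu(y|x)\Tr{G_y\Psi(P_x)}
 \leq\sum_xv\bigl(\Psi(P_x)\bigr)\\
 &=\sum_y\Tr{G_y\Phi(Q_y)}+\varepsilon\bigl(\delta F_*(\Psi)+F_\Omega(\Psi)\bigr),
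\end{align*}
where $x$ runs over all outcomes of $\PP$. Proposition~\ref{prop:score}(i) now gives $\delta F_*(\Psi)+F_\Omega(\Psi)\geq0$. Passing to the limit contradicts \eqref{eq:negative}. Hence $\Q\not\preceq\PP$ for all sufficiently small $\varepsilon$.

For the last assertion, suppose that $\Q$ is a least upper bound of a finite family. The first assertion shows that some member is not strictly below $\Q$. That member is equivalent to $\Q$ and simulates the others.
\end{proof}

\section{Simulation thresholds of POVMs}\label{sec:thresholds}

Theorem~\ref{thm:nojoin} provides the obstruction for the number of outcomes. We now give the obstruction for the ancilla and combine the two.

\subsection{Comparison with a small ancilla}

We need a pre-processing that can be undone on each $r$-dimensional subspace separately, but not on any larger one. For $1\leq r<\dim\hi$, let
\begin{equation}\label{eq:wedge}
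 \mathcal W:=\ker\Bigl(\hi\otimes\textstyle\bigwedge^r\hi\to\bigwedge^{r+1}\hi,\ \ \psi\otimes\varphi\mapsto\psi\wedge\varphi\Bigr),
 \qquad
 \Gamma(X):=J^\dagger(X\otimes\1)J,
\end{equation}
where $J$ is the inclusion of $\mathcal W$ in $\hi\otimes\bigwedge^r\hi$. For $r=1$, $\mathcal W$ is the symmetric subspace, and the second statement below reduces to the no-cloning theorem.

\begin{proposition}[A source that passes all tests with a small ancilla]\label{prop:ancilla}
Let $\Q$ be reduced, with algebra \eqref{eq:blocks}, and let $r<d(\Q)$. Then:
\begin{enumerate}
 \item $\Q\preceq^{(k,r)}\Gamma(\Q)$ for every $k$.
 \item The restriction of $\Gamma$ to $\cA$ has no UCP left inverse, and $\Q\not\preceq\Gamma(\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V:\mathbb C^s\to\hi$ be an isometry with $s\leq r$. Choose orthonormal vectors $f_1,\ldots,f_r$ whose span contains the range of $V$, and put $\varphi=f_1\wedge\cdots\wedge f_r$. Then $\widetilde V\psi:=V\psi\otimes\varphi$ is an isometry into $\mathcal W$, and $\widetilde V^\dagger\Gamma(X)\widetilde V=V^\dagger XV$. Lemma~\ref{lem:compress}, applied to $\R=\mu\circ\Q$ and $\sS=\mu\circ\Gamma(\Q)$ for each stochastic $\mu$, proves (i).

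For (ii), let $\dim\hi_1>r$, and suppose that $\Phi:\cL(\mathcal W)\to\cA$ is a UCP left inverse. Let $K:\hi_1\to\mathcal W$ be a Kraus operator of the component of $\Phi$ in $\cL(\hi_1)$. For a unit vector $\psi\in\hi_1$, the operator $\1-\ketbra\psi\psi$ belongs to $\cA$, so
\[
 \bra\psi\Phi\Gamma\bigl(\1-\ketbra\psi\psi\bigr)\ket\psi=0.
\]
Hence $K\psi=\psi\otimes\varphi_\psi$ for some $\varphi_\psi\in\bigwedge^r\hi$. By linearity, $\varphi_\psi=\varphi$ is independent of $\psi$. Since $K$ takes values in $\mathcal W$, we have $\psi\wedge\varphi=0$ for all $\psi\in\hi_1$. Extend a basis of $\hi_1$ to a basis of $\hi$. Every monomial occurring in $\varphi$ must contain all basis vectors of $\hi_1$, of which there are more than $r$. Thus $\varphi=0$, and all Kraus operators vanish, contradicting unitality.

Finally, if $\Q=\nu\circ\Phi\Gamma(\Q)$, then $\Phi\Gamma$ has a UCP inverse on $\cA$ by Proposition~\ref{prop:rigid}. This would provide a UCP left inverse of $\Gamma$.
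\end{proof}

\subsection{The exact thresholds}

\begin{theorem}[Complete levels of the simulation hierarchy]\label{thm:main}
Let $\Q$ be a POVM and let $k,r\geq1$. The following conditions are equivalent:
\begin{enumerate}
 \item For every POVM $\PP$, $\Q\preceq^{(k,r)}\PP$ holds if and only if $\Q\preceq\PP$.
 \item $k\geq n(\Q)$ and $r\geq d(\Q)$.
\end{enumerate}
If $k<n(\Q)$, some POVM simulates every $k$-outcome post-processing of $\Q$ without simulating $\Q$. If $r<d(\Q)$, some POVM $\PP$ satisfies $\Q\preceq^{(k',r)}\PP$ for all $k'$ without simulating $\Q$.
\end{theorem}

\begin{proof}
If $\Q=\theta\Q^\circ$, every $k$-outcome post-processing of $\Q$ is a pre-processing of a $k$-outcome post-processing of $\Q^\circ$. All the assertions therefore reduce to the case in which $\Q$ is reduced. We already know that $\Q\preceq\PP$ implies $\Q\preceq^{(k,r)}\PP$.

Assume (ii) and $\Q\preceq^{(k,r)}\PP$. Let $\R$ be $\Q$ completed to $k$ outcomes by null effects, and let $\sS$ be a post-processing of $\PP$ satisfying \eqref{eq:inclusion}. Every block $\hi_j$ has dimension at most $r$, so Lemma~\ref{lem:compress} gives UCP maps $\Phi_j$ with $\Phi_j(\sS)=\R|_{\hi_j}$. The map $X\mapsto\bigoplus_j\Phi_j(X)$ is UCP and sends $\sS$ to $\R$. Hence $\Q\preceq\PP$.

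Let $k<n:=n(\Q)$. By Lemma~\ref{lem:merge}(i), the finitely many POVMs $\Q^{e,1/n}$, with $e$ a pair, lie strictly below $\Q$. Theorem~\ref{thm:nojoin} gives a POVM $\PP$ that simulates all of them but not $\Q$. By Lemma~\ref{lem:merge}(ii), $\PP$ simulates every $k$-outcome post-processing of $\Q$. Thus $\Q\preceq^{(k,r)}\PP$, and (i) fails.

If $r<d(\Q)$, the source $\PP=\Gamma(\Q)$ of Proposition~\ref{prop:ancilla} has the required properties, and again (i) fails.
\end{proof}

\begin{remark}[Size of the optimal test]
The proof of sufficiency uses only one inclusion. Thus $\Q\preceq\PP$ if and only if $\Rng(\Q^\circ\otimes\M)\subseteq\Rng(\sS\otimes\M)$ for some post-processing $\sS$ of $\PP$, with $\M$ informationally complete in dimension $d(\Q)$. The saving can be arbitrarily large. For instance, a random choice between two binary projective measurements decomposes into blocks of dimension at most two~\cite{Hal69}, so a qubit ancilla suffices whatever the dimension of the system. The criterion of Ref.~\cite{TKB26} is optimal exactly when the effects are irreducible, nonzero and pairwise non-proportional.
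\end{remark}

\subsection{The binary and positive levels}

The random exclusion profile of $\PP$ is the function
\[
 E^w(\PP)=\min\Bigl\{\lambda_{\min}\Bigl(\sum_xf_xP_x\Bigr):\ 0\leq f_x\leq1,\ \ \lambda_{\max}\Bigl(\sum_xf_xP_x\Bigr)\geq w\Bigr\},\qquad0<w\leq1.
\]
By Proposition~4.8 of Ref.~\cite{TKB26}, $E^w(\Q)\geq E^w(\PP)$ holds for all $w$ if and only if $\Q\preceq^{(2,1)}\PP$. The same work shows that this comparison is complete for binary targets, and that the positive hierarchy is complete for commutative ones. Up to equivalence, there are no other cases.

\begin{corollary}[Completeness of the comparisons without ancilla]\label{cor:binary}
Let $\Q$ be a POVM.
\begin{enumerate}
 \item Comparison of random exclusion profiles decides $\Q\preceq\PP$ for every $\PP$ if and only if the nonzero effects of $\Q$ lie on at most two rays.
 \item Some level of the positive hierarchy decides $\Q\preceq\PP$ for every $\PP$ if and only if $\Q$ is equivalent to a POVM with commuting effects.
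\end{enumerate}
\end{corollary}

\begin{proof}
If $n(\Q)\leq2$, the effects commute and $d(\Q)=1$. Statement (i) is therefore Theorem~\ref{thm:main} at the level $(2,1)$. For (ii), the theorem gives the condition $d(\Q)=1$, which means that the core is commutative. Conversely, a commutative POVM has $d=1$, and completeness of a level is invariant under equivalence of targets.
\end{proof}

For experiments with two hypotheses, binary decision problems determine the post-processing order~\cite{Bla53}. One might expect a similar collapse for commutative qubit targets. Corollary~\ref{cor:binary} excludes this, and the following example shows the failure directly.

\begin{example}[An erasure measurement]
On a qubit, let
\[
 \Q=\bigl(\diag(\tfrac12,0),\ \diag(0,\tfrac12),\ \tfrac12\1\bigr),\qquad
 \PP=\bigl(\diag(\tfrac12,0),\ \tfrac14\1,\ \diag(\tfrac14,\tfrac34)\bigr).
\]
The range of a binary post-processing of $\Q$ is an interval of length at most $1/2$. For $0\leq s\leq1$, the effects $P_1+sP_2$ and $P_3+sP_2$ give all intervals $[t,t+1/2]$ with $0\leq t\leq1/2$. Hence $\Q\preceq^{(2,1)}\PP$. However, any two distributions in $\Rng(\PP)$ have nested supports, and post-processing preserves this property. Since $\Rng(\Q)$ contains both $(\frac12,0,\frac12)$ and $(0,\frac12,\frac12)$, we conclude that $\Q\not\preceq\PP$.
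\end{example}

\subsection{Shared randomness}

Write $\Q\preceq_{\mathrm{sr}}\PP$ if $\Q$ is a finite convex combination of POVMs of the form $\theta\PP$. This relation is weaker than $\preceq$, so one may hope that a lower level of the hierarchy implies it. We show that this never happens when the target is \emph{irreducible}, meaning that its effects generate $\cL(\hi_\Q)$. The first step extends rigidity to mixtures.

\begin{lemma}[Rigidity under mixtures]\label{lem:mixture}
Let $\Q$ be irreducible and reduced. If $\Q=\sum_mq_m\theta'_m\Q$ for processings $\theta'_m$ and a probability distribution with all $q_m>0$, then every $\theta'_m$ is invertible.
\end{lemma}

\begin{proof}
Let $\mathscr K$ be the convex hull of the POVMs $\theta\Q$ with the same space and outcome set as $\Q$. It is compact and invariant under such processings. By Proposition~\ref{prop:rigid}, it suffices to show that $\Q$ is an extreme point of $\mathscr K$.

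Write $\Q=\sum_lp_l\sC_l$, where $p_l>0$ and the $\sC_l=\theta_l\Q$ are extreme in $\mathscr K$. Applying $\theta_m$ and using the extremality of $\sC_m$ gives
\begin{equation}\label{eq:collapse}
 \theta_m\sC_l=\sC_m\qquad\text{for all }l,m.
\end{equation}
Let $\sC$ be a core of $\sC_1$, with algebra $\cB$, and choose processings with $\eta\,\sC_1=\sC$ and $\zeta\sC=\sC_1$. Put $\xi:=\eta\theta_1=(\nu,\Psi)$. By \eqref{eq:collapse}, $\xi\theta_l\zeta$ fixes $\sC$, and so it is invertible. The processings $(\alpha_l,\beta_l):=\theta_l\zeta\,(\xi\theta_l\zeta)^{-1}$ then satisfy
\[
 \sC_l=\alpha_l\circ\beta_l(\sC),\qquad\Psi\beta_l=\id_\cB.
\]

Each $\beta_l\Psi$ is an idempotent UCP map with the same support $p$ as $\Psi$, and its range contains the effects of $\sC_l$. By Lemma~\ref{lem:idempotent}, $p$ commutes with every $\sC_l$, and hence with $\Q$. Irreducibility gives $p=\1$.

Let $\beta$ be any UCP right inverse of $\Psi$, and let $b\in\cB$ be self-adjoint. By Kadison's inequality, $\beta(b^2)-\beta(b)^2$ is positive, and its image under $\Psi$ is at most $b^2-b^2=0$. Since $p=\1$, it follows that $\beta(b^2)=\beta(b)^2$. Applying this to $\beta_l$, $\beta_1$ and their average yields $(\beta_l(b)-\beta_1(b))^2=0$. Thus all the $\beta_l$ coincide.

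Consequently, $\Q=\zeta'\sC=\zeta'\eta\theta_1\Q$ for the single processing $\zeta'=(\sum_lp_l\alpha_l,\beta_1)$. By Proposition~\ref{prop:rigid}, $\zeta'\eta\theta_1$ is invertible, so $\theta_1$ acts injectively. Since $\theta_1\sC_l=\sC_1=\theta_1\Q$, we obtain $\sC_l=\Q$ for every $l$.
\end{proof}

\begin{theorem}[Thresholds with shared randomness]\label{thm:sr}
Let $\Q$ be irreducible. Then $\Q\preceq^{(k,r)}\PP$ implies $\Q\preceq_{\mathrm{sr}}\PP$ for every $\PP$ if and only if $k\geq n(\Q)$ and $r\geq\dim\hi_\Q$.
\end{theorem}

\begin{proof}
We may replace $\Q$ by $\bar\Q$, which is reduced and has $d(\bar\Q)=\dim\hi_\Q$. Sufficiency follows from Theorem~\ref{thm:main}.

Let $r<\dim\hi_\Q$. If $\Q\preceq_{\mathrm{sr}}\Gamma(\Q)$, Lemma~\ref{lem:mixture} gives a UCP map $\Phi$ such that $\Phi\Gamma$ has a UCP inverse. This is impossible by Proposition~\ref{prop:ancilla}, whereas $\Q\preceq^{(k,r)}\Gamma(\Q)$ holds.

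Let $k<n:=n(\Q)$, and put $\PP_\varepsilon:=\bigoplus_e\Q^{e,\varepsilon}$, where $e$ runs over all pairs and the summands share the outcome set $\cY\sqcup\{*\}$. For $\varepsilon\leq1/n$, Lemma~\ref{lem:merge}(ii) gives $\Q\preceq^{(k,r)}\PP_\varepsilon$. Suppose that $\Q\preceq_{\mathrm{sr}}\PP_\varepsilon$ along a sequence $\varepsilon\to0$. By Carath\'eodory's theorem, the number of terms in the mixtures can be fixed.

Let the $l$th term have weight $p_l$, and let its pre-processing have components $\Phi_{l,e}$ with sum $\Phi_l$. Let $\nu_l$ be the restriction of its stochastic matrix to $\cY$, and obtain $\nu_{l,e}$ from $\nu_l$ by replacing both columns in $e$ with the column of $*$. By \eqref{eq:merge},
\[
 \Q=(1-\varepsilon)A_\varepsilon\Q+\varepsilon\mathsf X_\varepsilon,\qquad
 A_\varepsilon:=\sum_lp_l\,(\nu_l,\Phi_l),\qquad
 \mathsf X_\varepsilon:=\sum_{l,e}p_l\,\nu_{l,e}\circ\Phi_{l,e}(\Q),
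\]
where processings are now regarded as linear maps on families of operators. Iteration gives $\Q=B_\varepsilon\mathsf X_\varepsilon$, where $B_\varepsilon:=\varepsilon\sum_{m\geq0}(1-\varepsilon)^mA_\varepsilon^m$ lies in the compact convex hull of the processings. Along a subsequence all these objects converge, and in the limit
\[
 \Q=A_0\Q,\qquad\Q=B_0\mathsf X_0.
\]

By the first identity and Lemma~\ref{lem:mixture}, the limiting $\Phi_l$ has a UCP inverse whenever the limiting $p_l$ is positive. Lemma~\ref{lem:nondisturb}, applied to the maps $\Phi_l^{-1}\Phi_{l,e}$, then gives $\Phi_{l,e}=z_{l,e}\Phi_l$ for a probability distribution $(z_{l,e})_e$. Hence $\mathsf X_0$ is a mixture of processings of $\Q$ whose stochastic matrices have two equal columns. The same is then true of $B_0\mathsf X_0=\Q$, which contradicts Lemma~\ref{lem:mixture}.
\end{proof}

\begin{example}[Irreducibility cannot be dropped]\label{ex:sr}
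On $\mathbb C^3$, let
\[
 \Q=\tfrac12\bigl(\diag(1,0,1),\ \diag(1,0,0),\ \diag(0,1,0),\ \diag(0,1,1)\bigr),
\]
so that $n(\Q)=4$. Merging the first two outcomes and the last two gives a binary POVM whose range is the whole interval. If $\Q\preceq^{(2,1)}\PP$, then $\PP$ distinguishes two states perfectly, and therefore simulates every binary POVM. Now $\Q$ is an equal mixture of two binary POVMs, one on the outcomes $\{1,3\}$ and one on $\{2,4\}$. Thus the binary level implies $\Q\preceq_{\mathrm{sr}}\PP$, although four outcomes are needed to guarantee $\Q\preceq\PP$.
\end{example}

\section{Discussion}\label{sec:discussion}

The two resources in a range comparison are governed by separate features of the target. The number of outcomes is fixed by the rays of its effects, and the dimension of the ancilla by the blocks of its core. A surplus of one never compensates for a deficit of the other. The obstruction for outcomes belongs to the preorder itself: simulating finitely many strictly weaker measurements never guarantees that a device simulates the target.

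Our results leave some questions open. The parameters $\delta$ and $\varepsilon$ in Theorem~\ref{thm:nojoin} are obtained by compactness, and it would be useful to bound the largest simulation error of a source that passes the level $n(\Q)-1$. We have not determined whether every individual step below that level is strict for every target, nor at which $k$ the comparisons stabilize when $r<d(\Q)$. Finally, Example~\ref{ex:sr} shows that shared randomness can lower the threshold of a reducible target. Its exact value in that case remains to be found.

\end{document}
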